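\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The freezing of a compact random heteropolymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random-bond heteropolymer, a model of protein folding in which
every pair of monomers has an independent Gaussian contact energy. In 1989
Shakhnovich and Gutin predicted that a compact, flexible chain of this kind has
the free energy of Derrida's random energy model. We prove their formula for a
self-avoiding chain filling a box of $\Z^d$, $d\ge2$, at all temperatures. The
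error is uniform in the length of the chain and vanishes as the bond length
grows, polynomially fast when $d\ge3$. In the frozen phase, nearly every monomer
keeps either all or none of its neighbors from one sample to another. For the
high-density version of the model we treat every bond length, and prove that
there is a sharp freezing transition at a finite temperature if and only if
$d\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

A protein is a polymer which selects one shape out of exponentially many. The
statistical theory of this phenomenon begins with chains whose interactions are
chosen at random. Physical accounts can be found in the reviews of Pande,
Grosberg, and Tanaka \cite{PGT00} and of Garel, Orland, and Pitard \cite{GOP97}.
The books of Giacomin \cite{Gia07} and den Hollander \cite{dH09} describe the
mathematical theory of disordered polymers, most of which concerns directed
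chains.

The reference point for the physical theory is the random energy model (REM) of
Derrida \cite{Der81}. It has $e^{sN}$ states, whose energies are independent
centered Gaussian variables of variance $N$. As $N\to\infty$, its free energy at
inverse temperature $\beta$ converges to
\begin{equation}\label{eq:rem}
f_s(\beta)=
\begin{cases}
s+\beta^2/2, & \beta\le\beta_*,\\
\beta\beta_*, & \beta\ge\beta_*,
\end{cases}
\qquad\text{where }\beta_*=\sqrt{2s}.
\end{equation}
Two samples from its Gibbs measure coincide with limiting probability
$(1-\beta_*/\beta)_+$. Bryngelson and Wolynes \cite{BW87} proposed the REM as a
description of a random protein.

The energies of a real chain are far from independent, because two conformations
may have many contacts in common. Garel and Orland \cite{GO88} and Shakhnovich
and Gutin \cite{SG89a,SG89b} therefore studied a microscopic model, in which
each pair of monomers receives its own Gaussian contact energy. We recall two
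conclusions of \cite{SG89a,SG89b}. Both concern a compact and flexible chain,
and both were reached by the nonrigorous replica method.
\begin{enumerate}
\item For $d>2$ the chain freezes as the REM does. Two frozen conformations
either agree on the microscopic scale or are unrelated.
\item For $d<2$ freezing sets in gradually, starting from large scales.
\end{enumerate}
The freezing temperature in (1) is usually written as
\begin{equation}\label{eq:SG}
T_c=\frac{B\sqrt z}{2\sqrt{\log\gamma}}.
\end{equation}
The following table relates these symbols to the self-avoiding model defined
below.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Quantity & This paper & Equation \eqref{eq:SG}\\\hline
Temperature & $1/\beta$ & $T$\\
Standard deviation of a contact energy & $d^{-1/2}$ & $B$\\
Neighbors of a monomer & $2d$ & $z$\\
Conformations per monomer & $e^s=K/e$ & $\gamma$\\\hline
\end{tabular}
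\end{center}
\medskip

\noindent
Thus \eqref{eq:SG} says that freezing occurs at $\beta_*$. Flexibility means
that the bonds are long compared with the range of the interaction, so that
$\gamma$ is large.

How well the REM describes such a chain has been debated; see Pande, Grosberg,
Joerg, and Tanaka \cite{PGJT96}. Bastolla and Grassberger \cite{BG01} found that
in a lattice model the annealed approximation, which gives the first line of
\eqref{eq:rem}, is accurate but not exact. We are not aware of a proof of
\eqref{eq:rem} for a compact chain. The nearest rigorous results concern models
without bonds. Panchenko \cite{Pan18} computed the free energy of the Potts spin
glass, which is our dense model with the bonds removed. Riordan \cite{Rio00} and
Zhukovskii \cite{Zhu25} found thresholds for spanning lattices in a random
graph, and Mossel, Niles-Weed, Sohn, Sun, and Zadik \cite{MNSSZ23} studied the
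recovery of planted subgraphs. A spanning lattice without bonds has entropy of
order $\log N$ per vertex. For a chain this entropy stays bounded, and the cost
of sharing contacts depends on the geometry of space.

We turn to precise definitions. Fix a dimension $d\ge1$ and an integer bond
length $L\ge1$. For positive integers $\ell$ and $\rho$, let
\[
K=(2L+1)^d,\qquad \Lambda=\{1,\dots,\ell\}^d,\qquad q=\ell^d,\qquad N=\rho q.
\]
A \emph{conformation} is a sequence $X=(X_1,\dots,X_N)\in\Lambda^N$ which
satisfies $|X_{i+1}-X_i|_\infty\le L$ and visits every site exactly $\rho$
times. Let $\Omega$ be the set of conformations, and let $(g_{ij})_{i,j\le N}$
be independent standard Gaussian variables. We consider two models.

In the \emph{self-avoiding model} we take $\rho=1$. Two monomers are in contact
when they occupy nearest-neighbor sites, written $X_i\sim X_j$, and
\[
H(X)=\frac1{\sqrt d}\sum_{i<j}g_{ij}\one\{X_i\sim X_j\}.
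\]
In the \emph{dense model} $\rho$ is large. Two monomers are in contact when they
occupy the same site, and
\[
H(X)=\frac1{\sqrt\rho}\sum_{i,j}g_{ij}\one\{X_i=X_j\}.
\]
The terms with $i=j$ do not depend on $X$ and are included for convenience.
In both models we set
\[
Z=\sum_{X\in\Omega}e^{\beta H(X)},\qquad F_N(\beta)=\frac1NE\log Z.
\]
We write $\la\cdot\ra=\la\cdot\ra_\beta$ for the average over independent
samples $X,Y$ from the Gibbs measure $e^{\beta H}/Z$.

Let $m_i=m_i(X,Y)\in[0,1]$ be the number of monomers in contact with $i$ in both
$X$ and $Y$, divided by $2d$ in the self-avoiding model and by $\rho$ in the
dense model. In the dense model $i$ itself is counted. The \emph{overlap} is
\[
R=R(X,Y)=\frac1N\sum_{i=1}^Nm_i=\frac1NE[H(X)H(Y)].
\]

Our first theorem establishes the formula of Shakhnovich and Gutin.

\begin{theorem}\label{thm-rem}
Consider the self-avoiding model with $d\ge2$. Let $s=\log(K/e)$ and
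$\beta_*=\sqrt{2s}$. There are constants $c,L_0>0$, depending only on $d$, such
that with
\begin{equation}\label{eq:eps}
\eps_L=
\begin{cases}
L^{-c}, & d\ge3,\\
\exp(-c\sqrt{\log L}), & d=2,
\end{cases}
\end{equation}
the following hold whenever $L\ge L_0$ and $\ell\ge L^2$:
\begin{itemize}
\item[\textbf{(i)}] for all $\beta\ge0$,
\[
|F_N(\beta)-f_s(\beta)|\le(1+\beta)\eps_L;
\]
\item[\textbf{(ii)}] for all $\beta\ge1$,
\[
\big|E\la R\ra-(1-\beta_*/\beta)_+\big|\le\eps_L;
\]
\item[\textbf{(iii)}] for all $\beta\ge1$,
\[
E\big\la\#\{i:0<m_i<1\}\big\ra\le\eps_LN.
\]
\end{itemize}
\end{theorem}

The error in (i) tends to zero even though $s\to\infty$, so the theorem
identifies the factor $e$ in $K/e$. Letting $\beta\to\infty$ gives the ground
state energy: $|N^{-1}E\max H-\beta_*|\le\eps_L$. By (ii) and (iii), in the
frozen phase an expected fraction close to $1-\beta_*/\beta$ of the monomers
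have the same $2d$ neighbors in two samples. Nearly all the others have no
neighbor in common.

In the dense model we can treat every $L$. Let
$R_\tau=N^{-1}\sum_im_i\one\{m_i\le\tau\}$ be the part of the overlap due to
monomers which keep at most a fraction $\tau$ of their contacts.

\begin{theorem}\label{thm-dense}
Consider the dense model with $d,L\ge1$. The limit
$F(\beta)=\lim_{\ell,\rho\to\infty}F_N(\beta)$ exists, and
\begin{equation}\label{eq:D}
D(\beta):=\log K+\frac{\beta^2}2-F(\beta)
=\lim_{\ell,\rho\to\infty}\int_0^\beta b\,E\la R\ra_b\,db .
\end{equation}
Let $\beta_c=\sup\{\beta\ge0:D(\beta)=0\}$. There are constants $c,C>0$
depending only on $d$, and $c_L>0$ depending only on $L$, such that
\begin{itemize}
\item[\textbf{(i)}] for $d=1$ we have $\beta_c=0$, and
$c_L\beta^4\le D(\beta)\le C\beta^4$ for $\beta\le1$;
\item[\textbf{(ii)}] for $d\ge2$,
\[
\max\{c,\ 2\log K-4\log\log K-C\}\le\beta_c^2\le2\log K;
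\]
\item[\textbf{(iii)}] for $d\ge3$ and all $\beta,\tau>0$,
\[
\limsup_{\ell\to\infty}\limsup_{\rho\to\infty}
\int_0^\beta b\,E\la R_\tau\ra_b\,db\le C\beta^2\tau^{1-2/d}D(\beta).
\]
\end{itemize}
\end{theorem}

Since $D$ is nondecreasing, (ii) shows that $F$ is not analytic at $\beta_c$,
and that $\beta_c-\sqrt{2\log K}\to0$ as $L\to\infty$. The borderline dimension
two is included. Comparing (iii) with \eqref{eq:D}, we see that for $d\ge3$
freezing is microscopic from the outset. However close $\beta$ is to $\beta_c$,
most of the integrated overlap comes from monomers which keep a fixed positive
fraction of their contacts.

\begin{remark}
Theorem \ref{thm-rem} is a result about flexible chains, and does not cover
nearest-neighbor bonds. For the self-avoiding model at a fixed $L$ we do not
prove that the free energy has a singularity. Also, part (iii) is a local
statement. We do not prove that $R$ itself is concentrated near $\{0,1\}$.
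\end{remark}

Both theorems are proved in Section \ref{sec-proofs}.

\section{Strategy}\label{sec-strategy}

The proofs compare the energy which two conformations gain by sharing contacts
with the entropy which they lose. In this section we state the estimates that
make this comparison possible. Unless we say otherwise, $c$ and $C$ are positive
constants which depend only on $d$ and may vary between occurrences.

We use three standard Gaussian facts; see \cite{Tal11}. First, if $\Phi$ is a
$\lambda$-Lipschitz function of a standard Gaussian vector, then
\begin{equation}\label{eq:conc}
\log Ee^{t\Phi}\le tE\Phi+t^2\lambda^2/2,\qquad t\in\mathbb R.
\end{equation}
If $W\ge0$ and $EW=1$, Jensen's inequality gives
$tE[W\Phi]\le E[W\log W]+\log Ee^{t\Phi}$. Optimizing over $t$, we obtain
\begin{equation}\label{eq:transport}
E[W\Phi]\le E\Phi+\lambda\sqrt{2E[W\log W]}.
\end{equation}
In both models $\log Z$ is $\beta\sqrt N$-Lipschitz. Second, the Slepian--Kahane
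comparison states that $E\log\sum_Xe^{G(X)}$, for a finite centered Gaussian
family $G$, does not decrease when the covariances are lowered and the variances
are kept fixed. Third, integration by parts gives
\begin{equation}\label{eq:ibp}
F_N'(\beta)=\frac1NE\la H(X)\ra=\beta\Big(\frac{N_0}N-E\la R\ra\Big).
\end{equation}
Here $N_0=E[H(X)^2]$, which is $N(1-1/\ell)$ in the self-avoiding model and $N$
in the dense model.

Clearly $|\Omega|\le qK^N$. At high density this is nearly sharp.

\begin{lemma}\label{lem-euler}
If $\rho\ge K$, then
\[
\frac1N\log|\Omega|\ge\Big(1-\frac{2dL}\ell\Big)\log K
-\frac{3K\log(\rho+1)}\rho .
\]
\end{lemma}

\begin{lemma}\label{lem-limit}
In the dense model, $F_N(\beta)$ converges as $\min(\ell,\rho)\to\infty$.
\end{lemma}

These two lemmas are proved in the appendix.

Consider now the self-avoiding model. Let $\mathcal E$ be the set of
nearest-neighbor edges of $\Lambda$. We record the shared contacts at the
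positions which they have in $X$:
\[
A(X,Y)=\big\{\{X_i,X_j\}:X_i\sim X_j,\ Y_i\sim Y_j\big\}\subset\mathcal E.
\]
A \emph{defect} of a set $A\subset\mathcal E$ is a site whose degree in $A$ lies
strictly between $0$ and $2d$. Let $\Delta(A)$ be the number of defects. For
$A=A(X,Y)$ we have
\[
|A|=dNR,\qquad \Delta(X,Y):=\Delta(A)=\#\{i:0<m_i<1\}.
\]

Heuristically, making $Y$ copy $X$ on a region costs entropy $s$ per site. After
the change of measure used below, it gains $\beta^2/2$ per site. These two terms
cancel at $\beta_*$, so the outcome depends on the corrections. One correction
is an additional entropy cost on the boundary of the region.

\begin{prop}\label{prop-count}
Let $\rho=1$, $d\ge2$, $L\ge L_0$, and $\ell\ge L^2$. Put $\sigma=s/(21d)$. For
some $c>0$ and $\eta=L^{-c}$ we have $|\Omega|\ge e^{(s-\eta)N}$, and for every
$X\in\Omega$,
\begin{equation}\label{eq:count}
\sum_{Y\in\Omega}\exp\big(sNR(X,Y)+2\sigma\Delta(X,Y)\big)\le e^{(s+\eta)N}.
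\end{equation}
In particular $|\Omega|\le e^{(s+\eta)N}$.
\end{prop}

The other correction arises because the region can be placed where the disorder
is favorable. This is the competition described by Imry and Ma \cite{IM75}. The
next result says that the boundary cost wins, up to a small remainder.

\begin{prop}\label{prop-flux}
In the setting of Proposition \ref{prop-count}, let $0<\mu<1$. Put $\chi=1$ if
$d\ge3$ and $\chi=\log(2/\mu)$ if $d=2$. There is a function
$U:\mathbb R^{\mathcal E}\to[0,\infty)$, with Lipschitz constant at most
$C\beta_*\sqrt N/\mu$, such that for all $h\in\mathbb R^{\mathcal E}$ and
$A\subset\mathcal E$,
\begin{equation}\label{eq:flux}
\beta_*\Big|\sum_{e\in A}h_e\Big|\le\sigma\Delta(A)+U(h).
\end{equation}
If $h$ is a standard Gaussian vector, then
\begin{equation}\label{eq:EU}
EU(h)\le C\beta_*N\big(\mu+\sqrt\chi\,e^{-cs/\chi}\big).
\end{equation}
\end{prop}

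We combine these estimates by shifting the disorder in the direction of a
uniformly chosen conformation and applying Jensen's inequality. This change of
measure is known as planting; see Achlioptas and Coja-Oghlan \cite{ACO08}. For
self-repelling polymers, Mueller and Neuman \cite{MN23} use a randomly directed
shift with Jensen's inequality, as well as the Cauchy--Schwarz bound on
occupation measures which we apply in Section \ref{sec-d1}.

For the dense model, the heuristic goes back to \cite{SG89b}. Keeping $Y$ within
distance $r$ of $X$ produces an overlap of order $r^{-d}$ and costs entropy of
order $(L/r)^2$ per monomer. For large $r$ the gain exceeds the cost when $d<2$,
and falls short of it when $d>2$. Expressing the cost in terms of the overlap
leads to the quantity
\[
J=J(X,Y)=\frac1N\sum_{i=1}^N\min(1,Km_i)^{2/d}.
\]
We also put $w_\tau=N^{-1}\#\{i:m_i>\tau\}$. Both are functions of the doubly
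stochastic matrix
\[
Q_{xy}=Q_{xy}(X,Y)=\rho^{-1}\#\{i:X_i=x,\ Y_i=y\},\qquad x,y\in\Lambda,
\]
since $m_i=Q_{X_iY_i}$. This matrix takes at most $(\rho+1)^{q^2}$ values.

\begin{prop}\label{prop-dense}
There is $c_1>0$, depending only on $d$, with the following property. In the
dense model, for every $X\in\Omega$, every matrix $Q$, and every
$\tau\in[1/K,1]$,
\[
\#\{Y:Q(X,Y)=Q\}\le
qK^N\exp\Big(-N\max\big\{c_1J,\ (\log(K\tau)-1)w_\tau\big\}\Big).
\]
\end{prop}

\begin{prop}\label{prop-d1}
In the dense model with $d=1$, we have $D(\beta)\ge c_L\beta^4$ for
$0<\beta\le1$.
\end{prop}

The four propositions are proved in Sections \ref{sec-count}--\ref{sec-d1}.

\section{Proofs of Theorems \ref{thm-rem} and \ref{thm-dense}}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-rem}]
In this proof $L$ is large, and $\eps$ denotes a quantity of the form
\eqref{eq:eps} whose constant $c$ may decrease from one occurrence to the next.
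Since $\beta_*$ has order $\sqrt{\log L}$, fixed powers of $\beta_*$ can be
absorbed into $\eps$. If $\mu$ has the form \eqref{eq:eps}, then \eqref{eq:EU}
gives $EU(h)\le\eps N$.

For $X\in\Omega$, define $h^X\in\mathbb R^{\mathcal E}$ by
$h^X_{\{X_i,X_j\}}=g_{ij}$ for $i<j$ with $X_i\sim X_j$. This is a standard
Gaussian vector, and $H(X)=d^{-1/2}\sum_eh^X_e$. For any $Y\in\Omega$ we can
write
\begin{equation}\label{eq:split}
H(Y)=\frac1{\sqrt d}\sum_{e\in A(X,Y)}h_e^X+G(X,Y),
\end{equation}
where $G(X,Y)$ is centered Gaussian, independent of $h^X$, and has variance
$N_0-NR$.

\medskip
\emph{Step 1: the free energy for $\beta\le\beta_*$.} Let
\[
W=\frac Z{EZ}=\frac1{|\Omega|}\sum_Xe^{\beta H(X)-\beta^2N_0/2}.
\]
Weighting the Gaussian measure by $e^{\beta H(X)-\beta^2N_0/2}$ shifts each
$H(Y)$ by $\beta NR(X,Y)$. Therefore
\[
E[W\log W]=\frac1{|\Omega|}\sum_XE\log\Big(\frac1{|\Omega|}
\sum_Ye^{\beta H(Y)+\beta^2NR-\beta^2N_0/2}\Big).
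\]
Apply Jensen's inequality conditionally on $h^X$. By \eqref{eq:split}, the
expectation indexed by $X$ is at most
\[
E\log\bigg(\frac1{|\Omega|}\sum_Y
\exp\Big(\frac\beta{\sqrt d}\sum_{e\in A(X,Y)}h^X_e
+\frac{\beta^2}2NR\Big)\bigg).
\]
By \eqref{eq:flux} and $\beta^2/2\le s$, the exponent is at most
$U(h^X)+\sigma\Delta+sNR$. Proposition \ref{prop-count} now gives
\[
0\le E[W\log W]\le EU(h)+2\eta N\le\eps N.
\]
Taking $\Phi=\log W$ in \eqref{eq:transport}, we find that
$E\log W\ge-\beta N\sqrt{2\eps}$. Also $E\log W\le0$. Since
$\log EZ=\log|\Omega|+\beta^2N_0/2$, it follows that
\begin{equation}\label{eq:high}
|F_N(\beta)-s-\beta^2/2|\le\eps,\qquad 0\le\beta\le\beta_*.
\end{equation}

\medskip
\emph{Step 2: parts (i) and (ii).} The function $F_N$ is convex. For
$1\le\beta\le\beta_*$ and $t=\sqrt\eps$, the bound \eqref{eq:high} gives
\[
F_N'(\beta)\ge\frac{F_N(\beta)-F_N(\beta-t)}t\ge\beta-3\sqrt\eps .
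\]
For $\beta>\beta_*$ we have $F_N'(\beta)\ge F_N'(\beta_*)$. In the other
direction, $F_N'(\beta)\le\beta$ by \eqref{eq:ibp}, and
\[
F_N'(\beta)\le\frac1NE\max H\le\frac{F_N(\beta_*)}{\beta_*}\le\beta_*+\eps.
\]
Hence
\begin{equation}\label{eq:deriv}
|F_N'(\beta)-\min(\beta,\beta_*)|\le\eps,\qquad\beta\ge1.
\end{equation}
Integrating from $\beta_*$ completes the proof of (i). Part (ii) follows from
\eqref{eq:deriv} and \eqref{eq:ibp}.

\medskip
\emph{Step 3: part (iii).} Since $\Delta\le2dNR$, the case $\beta\le\beta_*$
follows from (ii). Let $\beta>\beta_*$. By \eqref{eq:deriv}, we can fix
$\eps_1\ge\eta$ of the form \eqref{eq:eps} such that
\begin{equation}\label{eq:energy}
\beta_*E\la H(X)\ra\ge(2s-\eps_1)N.
\end{equation}
Take $U$ from Proposition \ref{prop-flux} with $\mu=\eps_1^{1/4}$, and let
$\lambda$ be its Lipschitz constant. Put $\bar h^X_e=h_e^X-\beta_*/\sqrt d$. For
any random function $\Psi$ on $\Omega$ or on $\Omega^2$, we have
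\begin{equation}\label{eq:max}
E\la\Psi\ra\le E\max\Psi\le\log\sum Ee^\Psi.
\end{equation}

First let $\Psi(X)=\beta_*H(X)+tU(\bar h^X)$ with $t>0$. Weighting by
$e^{\beta_*H(X)-sN_0}$ makes $\bar h^X$ a standard Gaussian vector. Thus
\eqref{eq:conc}, \eqref{eq:energy}, and \eqref{eq:max} give
\[
(2s-\eps_1)N+tE\la U(\bar h^X)\ra\le(2s+\eta)N+tEU(h)+t^2\lambda^2/2 .
\]
Optimizing over $t$ yields
\begin{equation}\label{eq:Ugibbs}
E\la U(\bar h^X)\ra\le EU(h)+2\lambda\sqrt{\eps_1N}\le\eps N.
\end{equation}

Next let
\[
\Psi(X,Y)=\beta_*H(X)+\beta_*G(X,Y)+2sNR+2\sigma\Delta.
\]
Since $H(X)$ and $G(X,Y)$ are independent, we have
$Ee^\Psi\le\exp(2sN+sNR+2\sigma\Delta)$. So \eqref{eq:count} and \eqref{eq:max}
give $E\la\Psi\ra\le(4s+2\eta)N$. On the other hand, \eqref{eq:split} and
\eqref{eq:flux} show that
\begin{align*}
\beta_*H(Y)&=\beta_*G(X,Y)+2sNR
+\frac{\beta_*}{\sqrt d}\sum_{e\in A(X,Y)}\bar h_e^X\\
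&\le\beta_*G(X,Y)+2sNR+\sigma\Delta+U(\bar h^X).
\end{align*}
Hence $\Psi\ge\beta_*H(X)+\beta_*H(Y)+\sigma\Delta-U(\bar h^X)$. Using
\eqref{eq:energy} and \eqref{eq:Ugibbs}, we conclude that
$\sigma E\la\Delta\ra\le(2\eta+2\eps_1+\eps)N$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dense}]
The limit exists by Lemma \ref{lem-limit}. Let
$D_N(\beta)=\log K+\beta^2/2-F_N(\beta)$. Then $D_N(0)\to0$ by Lemma
\ref{lem-euler}, and $D_N'(\beta)=\beta E\la R\ra$ by \eqref{eq:ibp}. This proves
\eqref{eq:D}. For the rest of the proof, limits are taken with $\rho\to\infty$
first and $\ell\to\infty$ second. The number of matrices $Q$ is then $e^{o(N)}$.

\medskip
\emph{Step 1: an energy--entropy inequality.} Let $\Psi=N(c_1J-\beta^2R)$. The
variance of $H(X)+H(Y)$ is $2N(1+R)$. Two applications of Jensen's inequality,
followed by Proposition \ref{prop-dense}, give
\begin{align*}
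E\la\Psi\ra
&\le E\log\sum_{X,Y}e^{\beta H(X)+\beta H(Y)+\Psi}-2NF_N(\beta)\\
&\le\log\sum_{X,Y}e^{\beta^2N+c_1NJ}-2NF_N(\beta)
\le2ND_N(\beta)+o(N),
\end{align*}
uniformly in $\beta$. That is,
$c_1E\la J\ra_b\le b^2E\la R\ra_b+2D_N(b)+o(1)$ for all $b\ge0$. We multiply by
$b$ and integrate. As $D_N$ is nondecreasing, we obtain
\begin{equation}\label{eq:master}
\limsup\int_0^\beta b\,E\la J\ra_b\,db\le\frac{2\beta^2}{c_1}D(\beta).
\end{equation}

Note that $J\ge N^{-1}\sum_im_i^{2/d}$. If $d=1$, then $J\ge R^2$. By
\eqref{eq:D}, \eqref{eq:master}, and the Cauchy--Schwarz inequality,
$D(\beta)^2\le\beta^4D(\beta)/c_1$. Together with Proposition \ref{prop-d1} this
proves (i). If $d\ge3$, then $R_\tau\le\tau^{1-2/d}J$, which proves (iii). If
$d\ge2$, then $R\le J$, so $D(\beta)\le2\beta^2D(\beta)/c_1$. Hence
$\beta_c^2\ge c_1/2$.

\medskip
\emph{Step 2: the remaining bounds in (ii).} Let $b=\sqrt{2\log K}$. The function
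$\beta^{-1}\log Z$ is nonincreasing, so $F(\beta)\le\beta F(b)/b\le\beta b$ for
$\beta>b$. Thus $D(\beta)\ge(\beta-b)^2/2$, and $\beta_c\le b$.

For the lower bound we may assume that $K$ is large. We use a second moment
argument, truncated at each site. Let $H_x(X)$ be the contribution of the site
$x$ to $H(X)$. For fixed $X$ these variables are independent with variance
$\rho$, and $E[H_x(X)H_y(Y)]=\rho Q_{xy}^2$. Define
\[
\zeta(X)=e^{\beta H(X)}\one\{H_x(X)\le\beta\rho\text{ for all }x\},
\qquad\tilde Z=\sum_X\zeta(X).
\]
Then $E\tilde Z=2^{-q}EZ$. Fix $X,Y$, and put
\[
t_x=\sum_yQ_{xy}^2,\quad t_y'=\sum_xQ_{xy}^2,\quad
\theta_x=\frac1{1+t_x},\quad\theta_y'=\frac1{1+t_y'}.
\]
When $\zeta(X)\ne0$ we have
$H_x(X)\le\theta_xH_x(X)+(1-\theta_x)\beta\rho$, and similarly for $Y$.
Computing a Gaussian exponential moment, we get
\begin{align*}
\log E[\zeta(X)\zeta(Y)]
&\le\beta^2N+\frac{\beta^2\rho}2\Big(\sum_x(1-\theta_x)^2+\sum_y(1-\theta_y')^2\\
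&\hspace{4.5cm}+2\sum_{x,y}\theta_x\theta_y'Q_{xy}^2\Big)\\
&\le\beta^2N+\frac{\beta^2\rho}2\Big(\sum_x\frac{t_x}{1+t_x}
+\sum_y\frac{t_y'}{1+t_y'}\Big),
\end{align*}
where the last step uses $2\theta\theta'\le\theta^2+\theta'^2$.

Let $\delta=1/\log K$ and $\tau=c_1\delta^2/2$, so that $\tau\in[1/K,1]$. The
function $t/(1+t)$ is subadditive and is at most $\min(t,\sqrt t/2)$. Splitting
$t_x$ according to the size of the entries gives
\[
\frac{t_x}{1+t_x}\le\frac12\sum_{y:Q_{xy}>\tau}Q_{xy}
+\sum_{y:Q_{xy}\le\tau}Q_{xy}^2 ,
\]
and the same holds for the columns. Moreover $R_\tau\le\tau J$, because
$\min(1,Km)^{2/d}\ge m/\tau$ for $m\le\tau$. Therefore
\[
\log E[\zeta(X)\zeta(Y)]\le\beta^2N+\beta^2N(w_\tau/2+\tau J).
\]
Suppose that
\begin{equation}\label{eq:betarange}
\beta^2\le2(1-\delta)(\log(K\tau)-1).
\end{equation}
Then $\beta^2\tau\le\delta c_1$, so $\beta^2(w_\tau/2+\tau J)$ is at most the
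maximum in Proposition \ref{prop-dense}. With Lemma \ref{lem-euler} we obtain
\[
E\tilde Z^2\le K^{2N}e^{\beta^2N+o(N)}\le e^{o(N)}(E\tilde Z)^2.
\]
By the Paley--Zygmund inequality, the event $S=\{Z\ge2^{-q-1}EZ\}$ has
probability $e^{-o(N)}$. Now \eqref{eq:transport}, with $W=\one_S/P(S)$ and
$\Phi=\log Z$, gives $E\log Z\ge\log EZ-o(N)$. Hence $D(\beta)=0$. The right side
of \eqref{eq:betarange} is at least $2\log K-4\log\log K-C$, and (ii) follows.
\end{proof}

\section{Proof of Proposition \ref{prop-count}}\label{sec-count}

Throughout this section $a=\lfloor L^{2/3}\rfloor$ and $v=a^d$. By a
\emph{cluster} of $A\subset\mathcal E$ we mean a connected component of the
graph $(\Lambda,A)$ with at least one edge. Every cluster contains a defect, for
example its lexicographically first site. Counting overlaps cluster by cluster
is familiar from the study of spanning subgraphs \cite{Rio00}. We need two
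geometric lemmas.

\begin{lemma}\label{lem-comp}
Let $d\ge2$. If $A$ has $n_0$ isolated sites and $n_1$ clusters, then
\[
n_0+n_1\le N-\frac{|A|}d-\frac{\Delta(A)}{6d}.
\]
\end{lemma}

\begin{proof}
Consider a cluster with $n$ sites, $k$ edges, and $p$ defects. Put
\[
u=n-\frac kd=\frac1{2d}\sum_x(2d-\deg_Ax),
\]
where the sum is over the sites of the cluster. Clearly $u\ge p/(2d)$. For each
coordinate direction, the edges in that direction divide the sites of the
cluster into maximal segments, some of which may be single sites. Each segment
contributes $2$ to the sum. The cluster has an edge in some direction, so it has
at least two segments in each of the other directions. Thus
$u\ge(2d-1)/d\ge3/2$. It follows that
\[
n-1=\frac kd+u-1\ge\frac kd+\frac u3\ge\frac kd+\frac p{6d}.
\]
Summing over the clusters proves the lemma.
\end{proof}

An \emph{embedding} of a cluster is an injective map from its sites to $\Z^d$
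which sends its edges to nearest-neighbor pairs.

\begin{lemma}\label{lem-rigid}
There are at most $C^{\Delta(A)}$ ways to choose, for every cluster of $A$, an
embedding modulo translations.
\end{lemma}

\begin{proof}
The \emph{frame} of an embedding $\phi$ at $x$ is the list of the distinct unit
vectors $\phi(y)-\phi(x)$, for $\{x,y\}\in A$. It has at most $(2d)!$ possible
values, and the frames determine $\phi$ modulo translations.

Call $x$ \emph{deep} if $x$ and all its neighbors have degree $2d$. Suppose that
$x$ is deep and $y=x+e$ for a coordinate unit vector $e$. If $e'$ is a coordinate
unit vector orthogonal to $e$, then $x,y,y+e',x+e'$ is a cycle in $A$. Every
$4$-cycle of $\Z^d$ is a unit square, so
\[
\phi(y+e')-\phi(y)=\phi(x+e')-\phi(x).
\]
The vector $\phi(x)-\phi(y)$ is also known from the frame at $x$. By injectivity,
$\phi(y+e)-\phi(y)$ is the one remaining unit vector. Thus the frame at a deep
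site determines the frames at its neighbors.

Fix a rooted spanning tree in each cluster. It suffices to specify the frames at
the roots and at the children of sites which are not deep. There are at most
$\Delta(A)$ roots. A site of a cluster which is not deep is a defect or is
adjacent to one, so there are at most $(2d+1)\Delta(A)$ such sites. Each has at
most $2d$ children.
\end{proof}

\begin{proof}[Proof of \eqref{eq:count}]
Fix $X$ and $A$. We count the conformations $Y$ with $A(X,Y)=A$. The map
$X_i\mapsto Y_i$ embeds each cluster of $A$. We first choose these embeddings
modulo translations, using Lemma \ref{lem-rigid}.

Tile $\Z^d$ by cubes of side $a$. At most $2N/v$ of them meet $\Lambda$. Given the
cube of $Y_{i-1}$, there are at most $K_+=(2\lceil L/a\rceil+1)^d$ possible cubes
for $Y_i$, and $K_+v\le K(1+CL^{-1/3})$. Now go through $i=1,\dots,N$ in order.
\begin{itemize}
\item If $X_i$ is isolated in $A$, record only the cube of $Y_i$. There are at
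most $K_+$ choices.
\item If $i$ is the first index such that $X_i$ lies in a given cluster, record
$Y_i$. There are at most $K_+v$ choices.
\item In all other cases $Y_i$ is already determined.
\end{itemize}
For $i=1$ we use the bound $N$ instead. In every case the cube of $Y_i$ is known
after step $i$.

At the end, the positions of the monomers in clusters are known. Each cube $B$
has some number $k_B\le v$ of unfilled sites of $\Lambda$, and $\sum_Bk_B=n_0$.
The isolated monomers assigned to $B$ can fill these sites in at most
$k_B!\le ev(v/e)^{k_B}$ ways. Altogether, the number of $Y$ is at most
\[
C^{\Delta(A)}\,N\,(K_+v/e)^{n_0+n_1}\,e^{n_1}\,(ev)^{2N/v}.
\]
We have $n_1\le\Delta(A)$, and $s$ is large. So Lemma \ref{lem-comp} gives
\begin{equation}\label{eq:fixedA}
\log\#\{Y:A(X,Y)=A\}\le sN-\frac{s|A|}d-3\sigma\Delta(A)+CL^{-1/3}N,
\end{equation}
where we recall that $3\sigma=s/(7d)$.

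It remains to sum over $A$. Consider the pairs $(x,j)$ such that exactly one of
the two edges of $\Z^d$ at $x$ in direction $j$ belongs to $A$. These pairs
determine $A$, and there are at most $d\Delta(A)$ of them. Hence
\[
\sum_Ae^{-\sigma\Delta(A)}\le(1+e^{-\sigma/d})^{dN}\le\exp(L^{-c}N).
\]
Together with \eqref{eq:fixedA} and $|A|=dNR$, this proves \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of the lower bound on $|\Omega|$]
Let $\ell'=\lfloor\ell/a\rfloor$. Divide $\{1,\dots,\ell\}$ into $\ell'$
intervals, all of length $a$ except for the last, whose length is in $[a,2a)$.
This divides $\Lambda$ into cells indexed by $\{1,\dots,\ell'\}^d$, each with at
least $v$ sites. Put $L'=\lfloor L/a\rfloor-2$ and $K'=(2L'+1)^d$. If the indices
of two cells are within sup-distance $L'$, then their sites are within
sup-distance $L$.

Choose a conformation on the index set with bond length $L'$ and density $v$.
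Also choose an ordering of the sites in every cell. At the $k$th visit to a cell,
use its $k$th site, and at the last visit run through all its remaining sites in
order. This produces an element of $\Omega$, from which both choices can be
recovered. By Lemma \ref{lem-euler} and $v!\ge(v/e)^v$,
\[
\frac{\log|\Omega|}N\ge\Big(\frac{a\ell'}\ell\Big)^d
\Big(\log\frac{K'v}e-\frac{2dL'}{\ell'}\log K'-\frac{3K'\log(v+1)}v\Big).
\]
Here $K'v\ge K(1-CL^{-1/3})$, $K'/v\le CL^{-d/3}$, and $\ell\ge L^2$. Therefore
the right side is at least $s-CL^{-1/3}$.
\end{proof}

\section{Disorder on the shared contacts for $d\ge2$}\label{sec-flux}

We write the disorder as a discrete divergence plus a small remainder. Its sum
over a set then becomes, up to this remainder, a flux through the boundary.

\begin{proof}[Proof of Proposition \ref{prop-flux}]
Let $\mathcal Lu(x)=\sum_{y\sim x}(u(x)-u(y))$ on $\ell^2(\Z^d)$. Its Fourier
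multiplier $\psi$ satisfies $\psi(k)\ge c|k|^2$ on $[-\pi,\pi]^d$. For
$1\le j\le d$, let $h_j(x)=h_{\{x,x+e_j\}}$ if this edge is in $\mathcal E$, and
$h_j(x)=0$ otherwise. Put
\[
u_j=(\mu^2+\mathcal L)^{-1}h_j,\qquad
\kappa=\frac\sigma{2d^2\beta_*}=c\sqrt s,
\]
and define
\[
U(h)=\beta_*\sum_{j=1}^d\sum_{x\in\Lambda}\Big(\mu^2|u_j(x)|
+\sum_{y\sim x}\big(|u_j(x)-u_j(y)|-\kappa\big)_+\Big).
\]
Here $y$ ranges over all neighbors of $x$ in $\Z^d$.

Given $A$, let $S_j=\{x:\{x,x+e_j\}\in A\}$. Then
\begin{equation}\label{eq:green}
\sum_{x\in S_j}h_j(x)=\mu^2\sum_{x\in S_j}u_j(x)
+\sum_{\substack{x\in S_j,\ y\notin S_j\\ x\sim y}}\big(u_j(x)-u_j(y)\big).
\end{equation}
Every pair in the last sum contains a defect. Indeed, $x$ has positive degree. If
$x$ is not a defect, then $\{x,y\}\in A$, while $\{y,y+e_j\}\notin A$, so $y$ is a
defect. Thus the sum has at most $2d\Delta(A)$ terms. Bounding each term by
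$\kappa$ plus its excess over $\kappa$, and summing \eqref{eq:green} over $j$, we
obtain \eqref{eq:flux}.

By Plancherel's theorem, $\|\mu^2u_j\|_2\le\|h_j\|_2$ and
$\|\nabla u_j\|_2\le\|h_j\|_2/\mu$. The maps $h\mapsto u_j$ are linear, so the
Cauchy--Schwarz inequality gives the stated Lipschitz constant.

Finally, let $h$ be standard Gaussian. The variance of a linear form in $h_j$ is
at most the sum of its squared coefficients over all of $\Z^d$. Since $d\ge2$, it
follows that for $x\sim y$,
\begin{align*}
E[\mu^4u_j(x)^2]&\le C\int_{[-\pi,\pi]^d}\frac{\mu^4\,dk}{(\mu^2+\psi(k))^2}
\le C\mu^2,\\
E[(u_j(x)-u_j(y))^2]&\le C\int_{[-\pi,\pi]^d}
\frac{\psi(k)\,dk}{(\mu^2+\psi(k))^2}\le C\chi.
\end{align*}
A centered Gaussian variable $\xi$ of variance at most $C\chi$ satisfies
$E(|\xi|-\kappa)_+\le C\sqrt\chi\,e^{-c\kappa^2/\chi}$. This proves
\eqref{eq:EU}.
\end{proof}

\section{Shared contacts in the dense model}\label{sec-dense}

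Let $\Pi$ be the transition operator of the random walk on $\Z^d$ whose steps are
uniform on $\{-L,\dots,L\}^d$. We begin with a functional inequality, which we
prove by the method of Rumin \cite{Rum11}.

\begin{lemma}\label{lem-nash}
If $f\ge0$ and $\|f\|_2=1$, then
\[
1-\|\Pi f\|_2^2\ge c\sum_yf(y)^2\min\big(1,Kf(y)^2\big)^{2/d}.
\]
\end{lemma}

\begin{proof}
With $M=2L+1$, the Fourier multiplier of $\Pi$ is
\[
\hat\Pi(k)=\prod_{j=1}^d\frac{\sin(Mk_j/2)}{M\sin(k_j/2)},
\qquad k\in[-\pi,\pi]^d.
\]
The square of the $j$th factor is at most $1/4$ if $M|k_j|\ge2\pi$, and at most
$1-cM^2k_j^2$ otherwise. So $1-\hat\Pi(k)^2\ge c\min(1,M^2|k|^2)$. Consequently,
for $t<c$, the set $\{1-\hat\Pi^2\le t\}$ has measure at most $Ct^{d/2}/K$.

Let $f_t$ be the function obtained from $f$ by removing the frequencies in this
set. By the Cauchy--Schwarz inequality, $\|f-f_t\|_\infty^2\le Ct^{d/2}/K$. Thus
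$|f_t(y)|\ge f(y)/2$ whenever $t\le c\min(1,Kf(y)^2)^{2/d}$. The lemma now
follows from the identity
\[
1-\|\Pi f\|_2^2=\int_0^1\sum_y|f_t(y)|^2\,dt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-dense}]
Let $\mathcal N$ be the number of $Y$ with $Q(X,Y)=Q$. Choose bounded functions
$V_x:\Z^d\to\mathbb R$ for $x\in\Lambda$. Every $Y$ counted by $\mathcal N$
satisfies $\sum_iV_{X_i}(Y_i)=\rho\sum_{x,y}Q_{xy}V_x(y)$. Setting $Y_0=Y_1$ turns
$Y$ into a walk with $N$ steps. Therefore
\begin{equation}\label{eq:transfer}
\begin{aligned}
\mathcal N\exp\Big(\rho\sum_{x,y}Q_{xy}V_x(y)\Big)
&\le K^N\sum_{y\in\Lambda}
\big(\Pi e^{V_{X_1}}\cdots\Pi e^{V_{X_N}}\one_\Lambda\big)(y)\\
&\le qK^N\prod_{x\in\Lambda}\|\Pi e^{V_x}\|^\rho .
\end{aligned}
\end{equation}
The operator norms can be taken either all on $\ell^2$ or all on $\ell^\infty$.

For the first bound we make the choice of Donsker and Varadhan \cite{DV75}. Fix
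$x$, and let $f(y)=\sqrt{Q_{xy}}$, extended by zero outside $\Lambda$. For
$\delta>0$ put $u=f+\delta$ and $e^{2V_x}=u/\Pi^2u$. The kernel of $\Pi^2$ is
symmetric and nonnegative, and for real $\varphi\in\ell^2$,
\[
2\varphi(y)\varphi(z)\le\varphi(y)^2\frac{u(z)}{u(y)}
+\varphi(z)^2\frac{u(y)}{u(z)}.
\]
Hence $\|\Pi\varphi\|_2^2\le\sum_y\varphi(y)^2e^{-2V_x(y)}$. In other words,
$\Pi e^{V_x}$ has norm at most $1$ on $\ell^2$. Using $-\log t\ge1-t$, we also
have
\[
2\sum_yQ_{xy}V_x(y)\ge\sum_yf(y)^2\Big(1-\frac{\Pi^2u(y)}{u(y)}\Big).
\]
As $\delta\to0$, the right side tends to $1-\|\Pi f\|_2^2$. By
\eqref{eq:transfer} and Lemma \ref{lem-nash}, we get
$\mathcal N\le qK^Ne^{-c_1NJ}$.

For the second bound take $V_x(y)=\log(K\tau)\one\{Q_{xy}>\tau\}$, and let
$p_x=\sum_yQ_{xy}\one\{Q_{xy}>\tau\}$. Row $x$ has at most $p_x/\tau$ entries
larger than $\tau$. So the norm of $\Pi e^{V_x}$ on $\ell^\infty$ is at most
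$1+p_x\le e^{p_x}$. Since $\rho\sum_xp_x=Nw_\tau$, the bound \eqref{eq:transfer}
gives
\[
\mathcal N\le qK^N\exp\big(-(\log(K\tau)-1)Nw_\tau\big).\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop-d1}}\label{sec-d1}

In this section $d=1$, and constants may depend on $L$. We sort the conformations
into tubes of width $r$, and show that any two conformations in one tube have
overlap at least $c/r$.

\begin{proof}[Proof of Proposition \ref{prop-d1}]
Fix an integer $r\ge1$, and suppose that $N\ge r^2$. Let $M=\lceil N/r^2\rceil$.
For $1\le k\le M$, put $i_k=(k-1)r^2+1$ and
\[
z_k=\lfloor X_{i_k}/r\rfloor,\qquad
\omega_k=\frac1r\max\big\{|X_i-X_{i_k}|:i_k\le i\le\min(i_k+r^2,N)\big\}.
\]
For the unconstrained random walk the $\omega_k$ are independent, and the maximal
form of Hoeffding's inequality gives $Ee^{\omega_k}\le C_0$. Call $X$ \emph{good}
if $\sum_k\omega_k\le(1+\log C_0)M$. By Markov's inequality, at most
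$\ell K^Ne^{-M}$ conformations are not good. A good conformation satisfies
$\sum_k|z_{k+1}-z_k|\le CM$. So the sequence $z(X)=(z_k)$ takes at most
$\ell e^{CM}$ values on good conformations.

Let $X,Y$ be good with $z(X)=z(Y)$. On the $k$th block,
\[
|X_i-Y_i|\le r\big(1+\omega_k(X)+\omega_k(Y)\big).
\]
Hence $\sum_i|X_i-Y_i|\le CrN$, and at least $N/2$ monomers have
$|X_i-Y_i|\le2Cr$. These monomers are spread over at most $C\ell r$ pairs of
sites. By the Cauchy--Schwarz inequality,
\[
R(X,Y)=\frac1\ell\sum_{x,y}Q_{xy}^2\ge\frac1\ell\cdot\frac{(\ell/2)^2}{C\ell r}
\ge\frac{c_2}r=:\alpha,
\]
where we may take $c_2<1$.

Take independent standard Gaussian variables $\xi_z$, indexed by the sequences
$z$, and $\xi_X$, indexed by the conformations. Define
\[
\hat H(X)=
\begin{cases}
\sqrt{\alpha N}\,\xi_{z(X)}+\sqrt{(1-\alpha)N}\,\xi_X, & X\text{ good},\\
\sqrt N\,\xi_X, & \text{otherwise}.
\end{cases}
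\]
This family has the same variances as $H$. Since $R\ge0$ always, its covariances
are no larger than those of $H$. We apply the Slepian--Kahane comparison and then
average over the $\xi_X$ inside the logarithm. This gives
\[
E\log Z\le\log(\ell K^N)+\frac{\beta^2N}2+E\log T,
\]
where
\[
T=e^{-M}+\sum_ze^{\beta\sqrt{\alpha N}\xi_z-\beta^2\alpha N/2}.
\]
Since the square root is subadditive,
\[
E\log T\le2\log E\sqrt T
\le2\log\big(e^{-M/2}+\ell e^{CM-\beta^2\alpha N/8}\big).
\]
Dividing by $N$ and passing to the limit, we obtain
\[
D(\beta)\ge\min\Big(\frac1{r^2},\ \frac{c_2\beta^2}{4r}-\frac C{r^2}\Big).
\]
Choose $r=\lceil C'\beta^{-2}\rceil$ with $C'$ sufficiently large. Then
$D(\beta)\ge r^{-2}\ge c_L\beta^4$.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem-euler} and \ref{lem-limit}}

\begin{proof}[Proof of Lemma \ref{lem-euler}]
Let $n=\lfloor\rho/K\rfloor\ge1$. Form a directed multigraph on $\Lambda$ with $n$
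edges from $x$ to $y$ whenever $|x-y|_\infty\le L$, including the case $x=y$. Add
further loops until every in-degree and out-degree equals $\rho$. Write $n_{xy}$
for the resulting multiplicities.

The BEST theorem \cite{AEB51} states that a connected directed multigraph whose
in-degrees equal its out-degrees has $t\prod_x(\deg^+x-1)!$ Eulerian circuits
starting with a given edge. Here $t\ge1$ is the number of spanning trees directed
toward a given root. The successive initial vertices of the edges in such a
circuit form a conformation, and each conformation arises from at most
$\prod_{x,y}n_{xy}!$ circuits. Hence
\[
|\Omega|\ge\prod_{x\in\Lambda}\Big(\frac1\rho\cdot\frac{\rho!}{\prod_yn_{xy}!}\Big).
\]
Every factor is at least $1/\rho$. If $x+\{-L,\dots,L\}^d\subset\Lambda$, then the
multinomial coefficient at $x$ is at least
\[
\frac{(Kn)!}{(n!)^K}\ge\frac{K^{Kn}}{(\rho+1)^K}\ge\frac{K^\rho}{(\rho+1)^{2K}}.
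\]
There are at least $(1-2dL/\ell)q$ such sites, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-limit}]
We adapt the superadditivity argument of Guerra and Toninelli \cite{GT02}. Fix
$\ell,\rho$, and let $\beta_\rho=\beta\sqrt{\rho/(\rho+1)}$. Split $\Omega$ into at
most $q^2$ classes according to $(X_1,X_N)$. By \eqref{eq:conc}, one of these
classes, say $\Omega_0$, has a partition function $Z_0$ with
\begin{equation}\label{eq:ends}
E\log Z_0(\beta_\rho)\ge NF_N(\beta_\rho)-2\log q-2\beta\sqrt{N\log q}.
\end{equation}

Now consider a much larger system, with parameters $\ell',\rho',N'$. Put
$k=\lfloor\ell'/\ell\rfloor$ and $p=\lfloor(\rho'-3)/(\rho+1)\rfloor$. The large
box contains a $k\times\dots\times k$ array of translates of $\Lambda$. Order them
so that consecutive ones are adjacent. We build a chain which passes through
these boxes in order and contains $p$ \emph{blocks} in each box. Each block is an
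arbitrary element of $\Omega_0$, suitably translated.

Join consecutive blocks by fixed self-avoiding nearest-neighbor paths which stay
in the one or two boxes concerned. These paths visit each site at most $p+1$
times in total. After the last block, append a fixed walk which visits every site
of the large box once or twice. Let this walk wait at each site until that site
holds exactly $\rho'$ monomers. This is possible because $p\rho+p+3\le\rho'$. The
waiting times do not depend on the choice of blocks. We have thus embedded
$\Omega_0^{pk^d}$ in the set of conformations of the large system.

Restrict the partition function to this subset, and delete all $g_{ij}$ for which
$i$ or $j$ lies outside the blocks. By Jensen's inequality, this can only lower
the free energy. For two conformations, let $Q^b$ be the matrix $Q$ of block $b$.
The remaining Hamiltonian has covariance
\[
\frac{\rho^2}{\rho'}\sum_{x,y}\Big(\sum_bQ^b_{xy}\Big)^2
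\le\frac{p\rho}{\rho'}\sum_b\rho\sum_{x,y}(Q_{xy}^b)^2,
\]
with equality when the two conformations coincide. The right side is the
covariance of a sum of independent block Hamiltonians, each multiplied by
$\sqrt{p\rho/\rho'}$. The Slepian--Kahane comparison gives
\[
N'F_{N'}(\beta)\ge pk^d\,E\log Z_0\big(\beta\sqrt{p\rho/\rho'}\big).
\]
Therefore
\[
\liminf_{\ell',\rho'\to\infty}F_{N'}(\beta)
\ge\frac\rho{\rho+1}\cdot\frac1NE\log Z_0(\beta_\rho).
\]
By \eqref{eq:ends} and the bound $0\le F_N'(b)\le b$, the right side is at least
$F_N(\beta)-o(1)$ as $\ell,\rho\to\infty$. Taking the upper limit finishes the
proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEB51} T. van Aardenne-Ehrenfest and N. G. de Bruijn, Circuits and trees
in oriented linear graphs, \emph{Simon Stevin} 28 (1951).

\bibitem{ACO08} D. Achlioptas and A. Coja-Oghlan, Algorithmic barriers from phase
transitions, \emph{Proc. 49th IEEE FOCS} (2008).

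\bibitem{BG01} U. Bastolla and P. Grassberger, Exactness of the annealed and the
replica symmetric approximations for random heteropolymers,
arXiv:cond-mat/0004169.

\bibitem{BW87} J. D. Bryngelson and P. G. Wolynes, Spin glasses and the
statistical mechanics of protein folding, \emph{Proc. Natl. Acad. Sci. USA} 84
(1987).

\bibitem{Der81} B. Derrida, Random-energy model: an exactly solvable model of
disordered systems, \emph{Phys. Rev. B} 24 (1981).

\bibitem{DV75} M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of
certain Markov process expectations for large time, I, \emph{Comm. Pure Appl.
Math.} 28 (1975).

\bibitem{GO88} T. Garel and H. Orland, Mean-field model for protein folding,
\emph{Europhys. Lett.} 6 (1988).

\bibitem{GOP97} T. Garel, H. Orland, and E. Pitard, Protein folding and
heteropolymers, arXiv:cond-mat/9706125.

\bibitem{Gia07} G. Giacomin, \emph{Random Polymer Models}, Imperial College
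Press, 2007.

\bibitem{GT02} F. Guerra and F. L. Toninelli, The thermodynamic limit in mean
field spin glass models, \emph{Comm. Math. Phys.} 230 (2002).

\bibitem{dH09} F. den Hollander, \emph{Random Polymers}, Lecture Notes in
Mathematics 1974, Springer, 2009.

\bibitem{IM75} Y. Imry and S.-k. Ma, Random-field instability of the ordered
state of continuous symmetry, \emph{Phys. Rev. Lett.} 35 (1975).

\bibitem{MNSSZ23} E. Mossel, J. Niles-Weed, Y. Sohn, N. Sun, and I. Zadik, Sharp
thresholds in inference of planted subgraphs, arXiv:2302.14830.

\bibitem{MN23} C. Mueller and E. Neuman, The radius of a self-repelling star
polymer, arXiv preprint, 2023.

\bibitem{Pan18} D. Panchenko, Free energy in the Potts spin glass, \emph{Ann.
Probab.} 46 (2018).

\bibitem{PGJT96} V. S. Pande, A. Yu. Grosberg, C. Joerg, and T. Tanaka, Is
heteropolymer freezing well described by the random energy model?, \emph{Phys.
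Rev. Lett.} 76 (1996).

\bibitem{PGT00} V. S. Pande, A. Yu. Grosberg, and T. Tanaka, Heteropolymer
freezing and design: towards physical models of protein folding, \emph{Rev. Mod.
Phys.} 72 (2000).

\bibitem{Rio00} O. Riordan, Spanning subgraphs of random graphs, \emph{Combin.
Probab. Comput.} 9 (2000).

\bibitem{Rum11} M. Rumin, Balanced distribution-energy inequalities and related
entropy bounds, \emph{Duke Math. J.} 160 (2011).

\bibitem{SG89a} E. I. Shakhnovich and A. M. Gutin, Formation of unique structure
in polypeptide chains: theoretical investigation with the aid of a replica
approach, \emph{Biophys. Chem.} 34 (1989).

\bibitem{SG89b} E. I. Shakhnovich and A. M. Gutin, Frozen states of a disordered
globular heteropolymer, \emph{J. Phys. A} 22 (1989).

\bibitem{Tal11} M. Talagrand, \emph{Mean Field Models for Spin Glasses}, Volume
I, Springer, 2011.

\bibitem{Zhu25} M. Zhukovskii, Sharp thresholds for spanning regular subgraphs,
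arXiv:2502.14794.

\end{thebibliography}

\end{document}
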